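\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defini}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}

\title[Quadratic relations and the auxiliary variety]{Quadratic relations between holomorphic CM periods and the dimension of the auxiliary abelian variety}
\author{Claude}
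\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Ullmo attached to every simple CM abelian variety $A$ a CM abelian variety $B$, split over the Galois closure of the CM field of $A$, such that the Hodge relations between the holomorphic periods of $A\times B$ follow from monomial quadratic ones. The dimension of their $B$ can be doubly exponential in $g=\dim A$. We prove that one can take $\dim B=O(g^{1/2}(27/4)^{g/3})$. This is optimal up to a factor $O(g)$: for every large even $g$ there is an $A$ for which any such $B$, whatever its splitting field, has dimension at least a constant times $g^{-1/2}(27/4)^{g/3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abelian varieties are taken over $\oQ\subseteq\CC$ and up to isogeny. We write $[g]=\{1,\dots,g\}$, and $\log$ is the logarithm to base $2$.

\subsection{Background}
Let $A$ be a CM abelian variety of dimension $g$. Repeated simple factors contribute no new periods, so we always discard them. Then $E=\mathrm{End}(A)\otimes\QQ$ is a CM algebra of degree $2g$, whose Galois closure we denote by $E^c$. We say that $A$ is \emph{split over} a field $K$ if $E^c\subseteq K$.

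Integration of the holomorphic $E$-eigenforms gives the holomorphic periods $\theta_1,\dots,\theta_g\in\CC^\times/\oQ^\times$. By Deligne's theorem \cite{Del}, the Hodge cycles on the powers of $A$ impose relations
\[
\theta_1^{a_1}\cdots\theta_g^{a_g}=1\qquad\text{in }\CC^\times/\oQ^\times,
\]
called \emph{Hodge relations}. Their exponent vectors form a subgroup $R(A)\subseteq\ZZ^g$ of rank $g+1-\dim\mathrm{MT}(A)$. The quadratic ones, $\theta_i\theta_j=\theta_k\theta_l$, are induced by $(2,2)$-Hodge cycles on $A$ itself. They are the relations which appear in the bi-$\oQ$-geometry of Shimura varieties \cite{GUY}.

\begin{defini}\label{DefQuad}
We say that $A$ is \emph{quadratic} if the group $R(A)$ is generated by the quadratic Hodge relations.
\end{defini}

Gao and Ullmo \cite[Thm.~1.1]{GU} proved that for every simple $A$ there is a CM abelian variety $B$, split over $E^c$, such that $A\times B$ is quadratic. If the reflex field of $A$ has degree $2g^*$, their construction has
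\[
\dim(A\times B)=2^{g^*-1}.
\]
This can be doubly exponential in $g$, also when $R(A)\ne0$. For instance $2g^*=\binom g{g/2}$ for the varieties of Theorem~\ref{ThmLower} below.

A closely related variety, built from all the CM types of a Galois CM field, had been used by Hazama \cite{Haz} to reduce the Hodge conjecture for CM abelian varieties to codimension two. A reduction of this kind is the first step in the recent proof of that conjecture \cite{OAI}; see \cite[\S2]{Mil}. We know of no earlier work on how small $B$ can be.

\subsection{Main result and digest}
We determine the necessary size of $B$ up to a factor linear in $g$.

\begin{teo}\label{ThmMain}
There is an absolute constant $C$ with the following property. For every simple CM abelian variety $A$ of dimension $g$, with CM field $E$, there is a CM abelian variety $B$ split over $E^c$ such that $A\times B$ is quadratic and
\[
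\dim B\le C\,g\binom{g}{\lfloor g/3\rfloor}.
\]
\end{teo}

\begin{teo}\label{ThmLower}
Let $g$ be a sufficiently large even integer, and let $F$ be a totally real field of degree $g$ whose Galois closure has group $\Sym(g)$. Let $\Phi$ be a CM type on $E=F(\sqrt{-1})$ in which exactly $g/2$ embeddings fix $\sqrt{-1}$, and let $A$ be the associated abelian variety, which is simple. If $B$ is any CM abelian variety such that $A\times B$ is quadratic, then $B$ has a simple factor of dimension at least
\[
\frac12\binom{g}{\lfloor g/3\rfloor-2}.
\]
\end{teo}

Such fields $F$ exist in every degree, so Stirling's formula gives the following.

\begin{cor}
Let $\mu(g)$ be the least integer such that every simple CM abelian variety $A$ of dimension at most $g$ admits a CM abelian variety $B$ with $A\times B$ quadratic and $\dim B\le\mu(g)$. Then, as $g\to\infty$,
\[
g^{-1/2}(27/4)^{g/3}\ll\mu(g)\ll g^{1/2}(27/4)^{g/3}.
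\]
In particular $\mu(g)^{1/g}\to3/2^{2/3}=1.8898\ldots$. The same holds if $B$ is required to split over $E^c$.
\end{cor}

Some comments are in order.
\begin{enumerate}
\item[(i)] Generation in Definition~\ref{DefQuad} is multiplicative. Relations may be multiplied and periods cancelled, but no roots are extracted. This is the sense in which generation is proved in \cite[\S7.4]{GU}. Equivalently, the quadratic binomials generate the ideal of Hodge relations in the ring of Laurent polynomials. Theorem~\ref{ThmMain} makes no assertion about the ideal in the polynomial ring.
\item[(ii)] Theorem~\ref{ThmMain} covers all Hodge relations of $A\times B$, including those created by $B$. For Theorem~\ref{ThmLower} it suffices that a single non-trivial Hodge relation of $A$ follows from the quadratic relations of $A\times B$.
\item[(iii)] Both theorems quote results on permutation groups which rest on the classification of finite simple groups. Corollary~\ref{CorExplicit} is elementary and does not need $A$ to be simple. It gives $\dim(A\times B)\le2g^23^g$ in general, and $\dim(A\times B)\le16g^4$ when $E$ is a Galois field.
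\item[(iv)] We leave open the remaining factor $g$ between the two bounds.
\end{enumerate}

\subsection{The method and its relation with earlier work}
Hodge relations are linear relations between $\pm1$-valued functions on a Galois group. We have to enlarge a given orbit of such functions to a Galois-stable set whose linear relations are generated by those with four terms. As in \cite{Haz,GU}, the basic four-term relation exchanges the values of two functions on a subset. The difficulty is to keep the orbits small while controlling the relations between the new functions. The number $g/3$ comes from the identity \eqref{EqThirds}, which is attached to a partition of $[g]$ into three parts.

The upper bound uses Mar\'oti's estimates for primitive groups \cite{Mar} and Wielandt's description of non-abelian composition factors \cite{Wie}. It also uses an anti-concentration argument in the manner of Hal\'asz; see \cite{FJZ}. The lower bound attaches a support to each function, as is done for symmetric circuits in \cite{DW}. A lemma of Babai \cite{Bab} allows us to treat arbitrary splitting fields. We do not use \cite{OAI}.

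\subsection{Organization of the paper}
In \S\ref{SecGeneral} we translate the problem into one about sign functions, and in \S\ref{SecPartitions} we give the basic construction. In \S\ref{SecBlocks} we divide the proof of Theorem~\ref{ThmMain} into two cases according to the Galois group. These are treated in \S\ref{SecGiant} and \S\ref{SecSmall}. Theorem~\ref{ThmLower} is proved in \S\ref{SecWeil}, which depends only on \S\ref{SecGeneral}.

\section{General discussion on Hodge relations and sign functions}\label{SecGeneral}

Let $K\subseteq\oQ$ be a CM field, Galois over $\QQ$. Put $G=\Gal(K/\QQ)$ and let $\rho\in G$ be complex conjugation, which is central.

\subsection{Sign functions}
A function $f\colon G\to\RR$ is \emph{skew} if $f(\rho\omega)=-f(\omega)$ for all $\omega$. A \emph{sign function} is a skew function with values $\pm1$. The group $G$ acts on functions by
\[
(\sigma f)(\omega)=f(\omega\sigma),
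\]
and on subsets of $G$ through their indicator functions. A function is fixed by a subgroup $H$ exactly when it is constant on the cosets $\omega H$. There is a sign function fixed by $H$ if and only if $\rho\notin H$.

Let $A$ be split over $K$, with CM pair $(E,\Phi)$. For $\phi\in\mathrm{Hom}(E,\CC)$ let $x_\phi$ be the sign function with $x_\phi(\omega)=1$ if and only if $\omega\phi\in\Phi$. Then $\sigma x_\phi=x_{\sigma\phi}$. Let $X(A)$ be the set of all the $x_\phi$.

Conversely, a sign function $f$ defines a primitive CM pair. Its field is the subfield of $K$ fixed by the stabilizer of $f$, and its type consists of the restrictions of the $\omega$ with $f(\omega)=1$. By the usual classification of CM abelian varieties, $A\mapsto X(A)$ is a bijection from those split over $K$ and without repeated factors to the $G$-stable sets of sign functions. Simple factors correspond to orbits, and $|X(A)|=2\dim A$.

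Write $\Phi=\{\phi_1,\dots,\phi_g\}$ and $x_i=x_{\phi_i}$. Pohlmann's theorem \cite{Poh}, in the form \cite[Thm.~3.1 and Prop.~3.3]{GU}, says that
\begin{equation}\label{EqPohlmann}
R(A)=\Big\{a\in\ZZ^g:\ \sum_ia_ix_i=0\Big\}.
\end{equation}

\subsection{Quadratic sets}
Let $\cF=-\cF$ be a set of sign functions, not necessarily $G$-stable. Let $Q(\cF)$ be the abelian group with generators $[f]$, for $f\in\cF$, and relations
\[
[-f]=-[f],\qquad [f_1]+[f_2]+[f_3]+[f_4]=0\quad\text{whenever }f_1+f_2+f_3+f_4=0.
\]
We call $\cF$ \emph{quadratic} if the map $Q(\cF)\to\ZZ^G$, $[f]\mapsto f$, is injective.

\begin{lem}
The variety $A$ is quadratic if and only if the set $X(A)$ is quadratic.
\end{lem}
\begin{proof}
The $x_i$ are the members of $X(A)$ with value $1$ at the identity. If four members have sum zero, exactly two of them have this value, so the relation reads $x_i+x_j=x_k+x_l$. Thus $Q(X(A))$ is the quotient of $\ZZ^g$ by the quadratic Hodge relations, and we conclude by \eqref{EqPohlmann}.
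\end{proof}

Our task is therefore to embed $X(A)$ in a small $G$-stable quadratic set $\cF$. The variety $B$ is then given by $X(B)=\cF\setminus X(A)$. We shall build $\cF$ as a union of quadratic subsets. If $\cF'\subseteq\cF$ is quadratic with $\ZZ$-span $\Lambda'$, then $f\mapsto[f]$ extends to a homomorphism $\Lambda'\to Q(\cF)$. We call it the \emph{section} attached to $\cF'$.

\section{Quadratic sets from partitions}\label{SecPartitions}

\subsection{Splitting systems}\label{SubsecSplitting}
Let $\cP$ be a partition of $G$ whose parts are permuted by $\rho$. Let $\Lambda(\cP)$ be the group of skew functions $G\to\ZZ$ which are constant on each part and whose values all have the same parity. The partition into the left cosets of a subgroup $H$ is denoted by $G/H$.

\begin{defini}
A \emph{splitting system} for $\cP$ is a $\rho$-stable collection $\cS$ of non-empty unions of parts of $\cP$ such that $G\in\cS$, and every member of $\cS$ is either a part of $\cP$ or the disjoint union of two members of $\cS$.
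\end{defini}

Such a system contains every part of $\cP$. We use three constructions.

\begin{enumerate}
\item[(a)] Let $H\lhd G'\le G$ with $\rho\in G'$, and let $n=[G:H]$. Cutting $G$ in two repeatedly gives a collection of fewer than $2n$ sets which ends in the cosets of $H$. Each of these sets has at most $[G':H]\le n$ translates under $G'$. So $G/H$ has a $G'$-stable splitting system with at most $2n^2$ members. The first cut is arbitrary. Hence any $e\ge1$ non-empty unions of cosets belong to such a system with at most $2en^2$ members.
\item[(b)] For $I\subseteq[g]$, let $\cP_I$ be the partition of $G$ by the values of $(x_i)_{i\in I}$. Let $\cI$ be a family of subsets of a set $J\subseteq[g]$, containing $\emptyset$, in which every member other than $J$ can be enlarged by one element within $\cI$. The parts of all the $\cP_I$ with $I\in\cI$ form a splitting system for $\cP_J$. If $\cI$ consists of all subsets of $J$, this system has at most $3^{|J|}$ members.
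\item[(c)] Let $\cS,\cS'$ be splitting systems for $\cP,\cP'$. The non-empty sets $S\cap S'$, with $S\in\cS$ and $S'\in\cS'$, form a splitting system $\cS\wedge\cS'$ for the common refinement. Indeed, represent a member with $|S|+|S'|$ minimal. Then any splitting of $S$ or $S'$ splits $S\cap S'$ properly.
\end{enumerate}

\subsection{The basic construction}
For $D\subseteq G$ put $\delta_D=1_D-1_{\rho D}$. If a sign function $y$ equals $1$ on $D$, then $y-2\delta_D$ is the sign function obtained by reversing $y$ on $D\cup\rho D$.

\begin{prop}\label{PropBasic}
Let $\cS$ be a splitting system for $\cP$, and let $Y=-Y$ be a non-empty set of sign functions in $\Lambda(\cP)$. Then
\[
\cF(\cS,Y):=\big\{\,y-2\delta_{S\cap\{y=y'=1\}}:\ S\in\cS,\ y,y'\in Y\,\big\}
\]
is quadratic, contains $Y$, spans $\Lambda(\cP)$, and has at most $|Y|^2|\cS|$ elements.
\end{prop}
\begin{proof}
The set is stable under negation, and the choice $y'=-y$ shows that it contains $Y$. Let $Q$ be its group. For a part $W$ of $\cP$, choose $y\in Y$ equal to $1$ on $W$ and put
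\[
\langle W\rangle=[y]-[y-2\delta_W]\in Q.
\]
A second choice $\tilde y$ gives the same element, since $y+(\tilde y-2\delta_W)=\tilde y+(y-2\delta_W)$. Also $\langle\rho W\rangle=-\langle W\rangle$. Hence the subgroup $Q'$ generated by the $\langle W\rangle$ maps isomorphically onto the group of even-valued functions in $\Lambda(\cP)$.

If $D=D_1\sqcup D_2$, then
\begin{equation}\label{EqAdd}
y+(y-2\delta_D)=(y-2\delta_{D_1})+(y-2\delta_{D_2}).
\end{equation}
By induction on $|S|$ we obtain, for $D=S\cap\{y=y'=1\}$,
\[
[y]-[y-2\delta_D]=\sum_{W\subseteq D}\langle W\rangle\in Q'.
\]
For $S=G$ we have $y-2\delta_D=-y'$, so $[y]+[y']\in Q'$ for all $y,y'\in Y$. Thus $Q=Q'\cup([y]+Q')$ for any fixed $y\in Y$. The second coset maps onto the odd-valued functions in $\Lambda(\cP)$. So $Q\to\Lambda(\cP)$ is an isomorphism.
\end{proof}

Taking $K=E^c$, $Y=X(A)$ and the systems (a) and (b), we get a first bound.

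\begin{cor}\label{CorExplicit}
For every CM abelian variety $A$ of dimension $g$ there is a CM abelian variety $B$ split over $E^c$ such that $A\times B$ is quadratic and
\[
\dim(A\times B)\le2g^2\min\big(3^g,\ 2[E^c:\QQ]^2\big).
\]
\end{cor}

\section{Blocks of the Galois action}\label{SecBlocks}

From here until the end of \S\ref{SecSmall}, $A$ is simple and $K=E^c$. Thus $G$ acts faithfully and transitively on $X:=X(A)=\{\pm x_1,\dots,\pm x_g\}$, and hence transitively on $[g]=X/\pm1$. We assume that $g$ is large. All estimates are uniform in $A$.

\subsection{Two facts on finite groups}
A permutation group of degree $m$ is a \emph{giant} if $m\ge5$ and it contains $\Alt(m)$. A primitive group $P$ of degree $m$ which is not a giant satisfies
\begin{equation}\label{EqMaroti}
|P|<50\,m^{\sqrt m}\qquad\text{and}\qquad|P|\le24^{(m-1)/3}.
\end{equation}
The first bound is in \cite[Cor.~1.1]{Mar}. The second is clear for $m\le4$, and for $m>24$ it follows from $|P|<2^m$ \cite[Cor.~1.2]{Mar}. In between it is read off from the tables of primitive groups \cite[App.~B]{DM}. The largest orders for $m=5,\dots,12$ are
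\[
20,\ 120,\ 168,\ 1344,\ 1512,\ 1440,\ 7920,\ 95040.
\]
For $13\le m\le21$ one has $|P|\le322560<24^4$, and for $22\le m\le24$ one has $|P|\le|M_{24}|<24^7$.

An \emph{atom} of a finite group is a perfect subnormal subgroup $U$ with a unique maximal normal subgroup $U^*$. The next lemma goes back to Wielandt \cite{Wie}.

\begin{lem}\label{LemAtom}
Fix a composition series of a finite group. Assign to an atom $U$ the step $H'\lhd H$ of the series with $U\le H$ and $U\not\le H'$. This is a bijection from the atoms to the steps with non-abelian quotient, and $U/U^*\cong H/H'$.
\end{lem}
\begin{proof}
The image of $U$ in $H/H'$ is subnormal and non-trivial, so it is the whole quotient. Hence $H/H'\cong U/U^*$ is non-abelian.

Conversely, fix a non-abelian step. Let $V,V'$ be subnormal subgroups of $H$ which map onto $H/H'$, with subnormal chains $(V_i)$ and $(V'_j)$ descending from $H$. We have
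\[
V_i\cap V'_j\supseteq[V_{i-1}\cap V'_j,\ V_i\cap V'_{j-1}].
\]
As $H/H'$ is perfect, induction shows that $V\cap V'$ maps onto it. So there is a smallest subnormal subgroup $U$ of $H$ mapping onto $H/H'$. Its proper normal subgroups lie in $H'$, so it is an atom. Any atom $V$ assigned to this step contains $U$ as a subnormal subgroup not lying in $V^*$, and therefore equals $U$.
\end{proof}

\subsection{The tree of blocks}
Choose blocks $\{1\}=\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_h=[g]$ for the action of $G$, each of the least possible size among the blocks strictly containing its predecessor. One tie will be broken below. Put $k_i=|\Sigma_i|$ and $m_i=k_i/k_{i-1}$.

The translates of $\Sigma_i$ are the \emph{nodes of level $i$}. For $i\ge1$, such a node $\nu$ contains $m_i$ nodes of level $i-1$, its \emph{children}. Its stabilizer induces on them a primitive group, denoted by $P_\nu$ or $P_i$. An atom of $G$ is \emph{seen at} $\nu$ if it stabilizes $\nu$ and moves a child of $\nu$. By Lemma~\ref{LemAtom}, applied to the stabilizer of $\nu$, distinct atoms $U$ seen at $\nu$ give distinct steps, with quotients $U/U^*$, in a composition series of $P_\nu$.

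Suppose that $P_i$ is a giant and that an atom $U$ is seen at level $i$. Then $U/U^*\cong\Alt(m_i)$. Every node of level $i$ sees exactly one atom, which is a conjugate of $U$. Let $s_i$ be the number of nodes of level $i$ which see $U$. Their union is a block. If $(m_i,s_i)=(6,2)$, we choose $\Sigma_{i+1}$ to be a translate of this union. This is allowed, because its size $2k_i$ is the least possible.

\begin{lem}\label{LemSeen}
Suppose that $P_i$ is a giant and that the atom $U$ is seen at level $i$.
\begin{enumerate}
\item[(i)] Either $s_i=1$, or $(m_i,s_i)=(6,2)$, or $s_i\ge m_i$.
\item[(ii)] If $U$ is also seen at another level, then it is seen at $m_i$ nodes or more.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Call two nodes of level $i-1$ equivalent if their parents see the same atom and the two nodes have the same stabilizer in that atom. This relation is $G$-invariant. Distinct children of one node are inequivalent, so the classes have a common size $e\le s_i$. The group $\Alt(m_i)$ has one conjugacy class of subgroups of index $m_i$ if $m_i\ne6$, and two if $m_i=6$. So $e\ge2$ outside the first two alternatives. The union of a class is then a block of size $ek_{i-1}>k_{i-1}$. The minimality of $\Sigma_i$ gives $m_i\le e\le s_i$.

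(ii) By (i) we may assume $s_i=1$ or $(m_i,s_i)=(6,2)$. Put $i'=i$ in the first case and $i'=i+1$ in the second. Then $U$ has $g/k_{i'}$ conjugates. Suppose that $U$ is seen at $n\ge1$ nodes of a level $j\ne i$. We have $j\ne i'$, since no atom is seen at a node with two children. Let $c\ge1$ be the number of conjugates of $U$ seen at a given node of level $j$. Then $5^c$ divides $m_j!$, so $c<m_j$. Counting incidences gives $n=ck_{i'}/k_j$. For $j>i'$ this would be less than $1$. Hence $j<i$ and $n\ge m_i$.
\end{proof}

\subsection{The two cases}\label{SubsecCases}
Let $r$ be the highest level with at least $1000$ nodes, and let $\Delta$ be the set of these nodes. Put
\[
k=k_r\le g/1000,\qquad m=m_{r+1},\qquad t=g/k_{r+1}<1000.
\]
Grouping nodes by their parents gives $\Delta=\Delta_1\sqcup\dots\sqcup\Delta_t$ with $|\Delta_a|=m$. Let $N$ be the kernel of the action of $G$ on $\Delta$. For $b\in\Delta$ put $X_b=\{\pm x_i:i\in b\}$. For $H\le G$ and $I\subseteq[g]$, let $H_{(I)}$ be the subgroup of $H$ fixing every $x_i$ with $i\in I$.

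We have $|G/N|\le t!\,|P_{r+1}|^t$. By \eqref{EqMaroti}, one of the following holds:
\begin{enumerate}
\item[(I)] $P_{r+1}$ is a giant and $m>g^{3/4}$;
\item[(II)] $\log|G/N|=O(g^{3/4}\log g)$.
\end{enumerate}

\section{The case of a large alternating group}\label{SecGiant}

Assume (I), so that $k<g^{1/4}$. This section proves the following.

\begin{prop}\label{PropGiant}
The set $X$ lies in a $G$-stable quadratic set of size $O\big(g\binom g{\lfloor g/3\rfloor}\big)$.
\end{prop}

\subsection{Local elements and frames}
The kernel of the action on the nodes of level $r+1$ has bounded index in $G$, so it induces a giant on $\Delta_1$. By Lemma~\ref{LemAtom} it contains an atom inducing $\Alt(\Delta_1)$. Since $t<m$, Lemma~\ref{LemSeen}(i) shows that this atom acts trivially on the other $\Delta_a$. So the image of $G$ in $\Sym(\Delta)$ contains $\prod_a\Alt(\Delta_a)$.

Fix a prime $p$ with $2k<p\le4k$. A \emph{local element} is an element of $G$ of $p$-power order which acts on $\Delta$ as a $p$-cycle inside one $\Delta_a$. Every such cycle lifts to a local element. As $|X_b|<p$, a local element fixes $X_b$ pointwise for each $b$ outside its cycle.

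For $J\subseteq\Delta$ let $\Gamma_J$ be generated by the local elements whose cycle lies in $J$. If $J\subseteq\Delta_a$ and $|J|\ge p+2$, then $\Gamma_J$ induces $\Alt(J)$. The group $\Gamma:=\Gamma_\Delta$ is normal in $G$.

Let $Z$ be the $G$-orbit of the ordered tuple $(x_i)_{i\in\Sigma_r}$, and call its elements \emph{frames}. Each frame lies over some $b\in\Delta$ and has stabilizer $G_{(b)}$. At most $2^kk!$ frames lie over each $b$.

\begin{lem}\label{LemFrames}
For any two $\Gamma$-orbits $O,O'\subseteq Z$, the group $\Gamma$ is transitive on the pairs in $O\times O'$ which lie over distinct points of $\Delta$.
\end{lem}
\begin{proof}
For $b\in J\subseteq\Delta_a$ with $|J|=u\ge p+2$, let $n(u)$ be the order of the group induced on $X_b$ by the stabilizer of $b$ in $\Gamma_J$. By conjugation, it depends only on $u$. A $\Gamma_J$-orbit of frames over $J$ has exactly $n(u)$ frames over each point of $J$. Now $n(u)$ divides $n(u+1)$, and $n(u)\le2^kk!$. So there is a $u\ge p+2$ with $n(u)=n(u+1)$ and $u\le p+2+\log(2^kk!)<m-1$.

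Let $J\subset J'\subseteq\Delta_a$ have sizes $u$ and $u+1$. By counting, two frames over $J$ are in the same $\Gamma_J$-orbit if and only if they are in the same $\Gamma_{J'}$-orbit. Exchanging one point at a time, we see that this condition on two frames over $\Delta_a$ does not depend on the $u$-set $J$ containing their base points. It defines an equivalence relation, because $u\ge3$. A local element sends each frame to an equivalent one, because $u\ge p+1$. So the equivalence classes are the $\Gamma$-orbits.

Given two pairs as in the statement, we may move one of them so that their first frames agree and lie over $b$, say. Let $O'$ lie over $\Delta_a$. By what we have just shown, $\Gamma_{\Delta_a\setminus\{b\}}$ carries one second frame to the other. It fixes the first frame.
\end{proof}

Let $M\lhd G$ be the kernel of the action on the set of $\Gamma$-orbits in $Z$. It contains $\Gamma$ and stabilizes each $\Delta_a$. If $b_a\in\Delta_a$, then $M=\bigcap_a\Gamma G_{(b_a)}$. There are at most $t2^kk!$ orbits, so
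\begin{equation}\label{EqIndexM}
|G/M|\le(t2^kk!)^t=2^{o(g)},\qquad[G:M_{(b)}]\le|G/M|\,|Z|=2^{o(g)}.
\end{equation}

\begin{lem}\label{LemRows}
For $b\in\Delta$ let $f_b\colon G\to\RR$ be fixed by $M_{(b)}$, and assume $\sum_bf_b=0$. For every coset $D\in G/M$ there are numbers $\alpha_{D,b}$ and a function $\beta_D\colon\Delta\to\RR$ with
\[
f_b(\omega)=\alpha_{D,b}+\beta_D(\omega b)\qquad(\omega\in D,\ b\in\Delta).
\]
\end{lem}
\begin{proof}
Choose a frame $z_b$ over each $b$, and let $\omega$ be uniformly distributed in $D=\omega_0M$. On $D$, the function $f_b$ depends only on $\omega z_b$. Write $f_b=h_b(\omega b)+e_b$, where $e_b$ has conditional mean zero given $\omega b$.

Let $b\ne b'$ and condition on $(\omega b,\omega b')$. By Lemma~\ref{LemFrames}, the frames $\omega z_b$ and $\omega z_{b'}$ are then independent, each uniform in a fibre of its $\Gamma$-orbit. Hence $\EE(e_bf_{b'})=0$. It follows that
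\[
\EE(e_b^2)=\EE\Big(e_b\sum_{b'}f_{b'}\Big)=0,
\]
so $f_b=h_b(\omega b)$ on $D$.

Fix $a$. Letting $\omega$ run over $\omega_0\Gamma_{\Delta_a}$, we see that $\sum_{b\in\Delta_a}h_b(\omega_0\tau b)$ is independent of $\tau\in\Alt(\Delta_a)$. On $\Delta_a\times\omega_0\Delta_a$ write $h_b(q)=\alpha_{D,b}+\beta_D(q)+c(b,q)$, where the matrix $c$ has zero row and column sums. By double transitivity, the variance of the above sum is
\[
\Big(\frac1m+\frac1{m(m-1)}\Big)\sum_{b,q}c(b,q)^2,
\]
as in \cite{Hoe}. Thus $c=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{PropGiant}}
For $D\in G/M$ and $b,q\in\Delta$ put $D_{b,q}=\{\omega\in D:\omega b=q\}$.

By \S\ref{SubsecSplitting}(a) and \eqref{EqIndexM}, there is a $G$-stable splitting system $\cS_0$ for $G/M$ of size $2^{o(g)}$. For the same reason there are splitting systems $\cS_b$ for $G/M_{(b)}$, of size $2^{o(g)}$, which contain $\cS_0$ and all non-empty $D_{b,q}$. We arrange that $\sigma\cS_b=\cS_{\sigma b}$, by choosing one of them stable under the stabilizer of $b$ and translating it.

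Suppose first that $\rho\in M$. If the $f_b$ in Lemma~\ref{LemRows} are skew, they vanish, because $\rho$ acts trivially on $\Delta$. The spans of the quadratic sets $\cF(\cS_b,X_b)$ therefore form a direct sum. Their union is quadratic and $G$-stable, and has size $2^{o(g)}$.

Now suppose that $\rho\notin M$. Let $Y_0$ be the $G$-orbit of a sign function fixed by $M$. For $q\in\Delta$ let $\cC_q$ be the partition of $G$ into the non-empty sets $D_{b,q}$. It divides each $D$ into $m$ parts. Let $\cS^q$ consist of $\cS_0$ and of all non-empty unions of parts of $\cC_q$ inside a single $D$. Put
\[
\cF_0=\cF(\cS_0,Y_0),\qquad\cF_b=\cF(\cS_b,Y_0\cup X_b),\qquad\cF^q=\cF(\cS^q,Y_0).
\]
Let $\cF$ be the union of all these sets. It is $G$-stable and contains $X$.

The corresponding sections $\iota_0,\iota_b,\iota^q$ agree on $\Lambda(G/M)$. If $y\in Y_0$ equals $1$ on $D$, then
\begin{equation}\label{EqRowColumn}
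\iota_b(2\delta_{D_{b,q}})=[y]-[y-2\delta_{D_{b,q}}]=\iota^q(2\delta_{D_{b,q}}).
\end{equation}
The group $\Lambda(\cC_q)$ is generated by $Y_0$ and the $2\delta_{D_{b,q}}$. So every element of $Q(\cF)$ has the form $\xi=\sum_b\iota_b(f_b)$ with $f_b\in\Lambda(G/M_{(b)})$.

Assume $\sum_bf_b=0$, and apply Lemma~\ref{LemRows}. Normalize each $\beta_D$ to vanish at one point of each $\Delta_a$. Its values are then differences of two values of some $f_b$, hence even integers. Let $D$ run over one coset from each pair $\{D,\rho D\}$. Then
\[
f'_b:=f_b-\sum_{D,q}\beta_D(q)\,\delta_{D_{b,q}}\in\Lambda(G/M).
\]
Using \eqref{EqRowColumn} and $\sum_b\delta_{D_{b,q}}=\delta_D$, we find
\[
\xi=\sum_b\iota_0(f'_b)+\sum_{D,q}\iota^q\big(\beta_D(q)\delta_D\big)\in\iota_0\big(\Lambda(G/M)\big).
\]
Since $\xi$ maps to the zero function, $\xi=0$. So $\cF$ is quadratic. It has size at most $2^{m+o(g)}$, which is enough if $m\le g/2$.

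The remaining case is $m=g$ and $k=t=1$. Then $|G/M|=2$ by \eqref{EqIndexM}, and $\cF_0=Y_0=\{\pm\chi\}$, where $\chi$ is the non-trivial character of $G/M$. Fix $q$. For $J\subseteq\Delta$ put
\[
\chi_J=\chi-2\sum_{b\in J}\delta_{M_{b,q}}.
\]
We replace $\cF^q$ by the $G$-stable subset $\{\pm\chi_J:|J|\le\lceil g/3\rceil\}$. In the group of this subset put $\langle b\rangle=[\chi]-[\chi_{\{b\}}]$. By \eqref{EqAdd}, $[\chi]-[\chi_J]=\sum_{b\in J}\langle b\rangle$. Partition $\Delta$ into three sets $J_1,J_2,J_3$ of size at most $\lceil g/3\rceil$. Then
\begin{equation}\label{EqThirds}
\chi_{J_1}+\chi_{J_2}+\chi_{J_3}-\chi=0,
\end{equation}
and so $2[\chi]=\sum_{b\in\Delta}\langle b\rangle$. As at the end of the proof of Proposition~\ref{PropBasic}, it follows that the new $\cF^q$ is quadratic and spans $\Lambda(\cC_q)$. It contains $\cF_0$ and the functions occurring in \eqref{EqRowColumn}. So the argument above still shows that $\cF$ is quadratic, and now
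\[
|\cF|\le2^{o(g)}+2g\sum_{u\le\lceil g/3\rceil}\binom gu=O\Big(g\binom g{\lfloor g/3\rfloor}\Big).
\]
This proves the proposition.\qed

\section{The case of a small action on the blocks}\label{SecSmall}

Assume (II), so that $|G/N|=2^{o(g)}$. In this case we obtain an exponentially better bound.

\begin{prop}\label{PropSmall}
The set $X$ lies in a $G$-stable quadratic set of size at most $2^{0.91g}$.
\end{prop}

Let $d$ be the rank of $R=R(A)$. If $d=0$, then $X$ is quadratic, so we assume $d\ge1$. The group $G$ acts on $\ZZ^g$ by signed permutations and preserves $R$.

Number the elements of $\Delta$ as $b_1,b_2,\dots$. Let $\cI$ consist of the $G$-translates of all sets $I$ such that $b_1\cup\dots\cup b_{j-1}\subseteq I\subseteq b_1\cup\dots\cup b_j$ for some $j$. This family is as in \S\ref{SubsecSplitting}(b) with $J=[g]$, and
\begin{equation}\label{EqI}
|\cI|\le g\,|G/N|\,2^k=2^{k+o(g)}.
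\end{equation}

\subsection{Many relations}
Let $\Omega\subseteq\{\pm1\}^g$ be the set of values of $(x_1,\dots,x_g)$.

\begin{lem}\label{LemHalasz}
If $d\ge g/15$, then $|\Omega|\le2^{0.906g}$.
\end{lem}
\begin{proof}
Take a $d\times g$ matrix whose rows are a basis of $R$, and let $v_1,\dots,v_g\in\ZZ^d$ be its columns. Every $\epsilon\in\Omega$ satisfies $\sum\epsilon_iv_i=0$. Choose $I$ such that $(v_i)_{i\in I}$ is a basis of $\QQ^d$. The coordinates of $\epsilon$ outside $I$ determine the others, so $|\Omega|\le2^{g-d}$. This suffices if $d>g/4$.

Let $d\le g/4$, and put $c_i(\eta)=|\cos2\pi\langle v_i,\eta\rangle|$ on $(\RR/\ZZ)^d$. Each $i$ lies in $\sigma I$ for a proportion $d/g$ of the $\sigma\in G$. Fourier inversion and H\"older's inequality give
\[
2^{-g}|\Omega|\le\int\prod_{i=1}^gc_i\le\prod_{\sigma\in G}\Big(\int\prod_{i\in\sigma I}c_i^{g/d}\Big)^{1/|G|}.
\]
Since $R$ is $G$-stable, each $\sigma I$ indexes a basis. So the $\langle v_i,\eta\rangle$ with $i\in\sigma I$ are independent and uniform in $\RR/\ZZ$. As $g/d\ge4$, each integral on the right is at most $(3/8)^d$. Finally $1-\frac1{15}\log\frac83<0.906$.
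\end{proof}

\subsection{Few relations}
For $H\le N$ and $b\in\Delta$, let $H^b=H/H_{(b)}$ be the group induced on $X_b$. Call $H$ \emph{pairwise independent} if $H=H_{(b)}H_{(b')}$ for all $b\ne b'$. Equivalently, each map $H\to H^b\times H^{b'}$ is onto. For a prime $p$ and a finite group $H$, let $\ell_p(H)$ be $\log p$ times the number of composition factors of $H$ of order $p$.

The next lemma is an analogue for groups of Shearer's entropy inequality.

\begin{lem}\label{LemPairwise}
Every $H\le N$ has a largest pairwise independent subgroup $H^\circ$. It is normal in $H$, and for every prime $p$,
\[
\ell_p(H/H^\circ)\le\frac12\sum_{b\in\Delta}\ell_p(H^b).
\]
\end{lem}
\begin{proof}
If $H_1:=H_{(b)}H_{(b')}\ne H$ for some $b\ne b'$, replace $H$ by $H_1$. This normal subgroup contains every pairwise independent subgroup of $H$. Each of its induced groups is normal in the corresponding induced group of $H$, and at both $b$ and $b'$ the quotient is $H/H_1$. So $\sum_b\ell_p(H^b)$ drops by at least $2\ell_p(H/H_1)$. Repeating this step ends at the largest pairwise independent subgroup, which is normal by uniqueness. Summing over the steps gives the inequality.
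\end{proof}

For the rest of this section put $M=N^\circ$. By uniqueness it is normal in $G$.

\begin{lem}\label{LemIndex}
Let $c=\frac16\log24<0.7642$. Then $\log|N/M|\le cg+2d+O(1)$.
\end{lem}
\begin{proof}
In this proof $\nu$ runs over the nodes of levels $1,\dots,r$.

We first bound the abelian composition factors. Let $H\lhd G$ be contained in $N$. Filter the permutation group induced by $H$ on the set $b$ by fixing the children of the nodes $\nu\subseteq b$, one node at a time, from the top down. The successive quotients are subnormal subgroups of the $P_\nu$. So $\ell_p$ of this permutation group is at most $\sum_{\nu\subseteq b}\ell_p(P_\nu)$. The kernel of the action of $N^b$ on $b$ is a $2$-group. For odd $p$, Lemma~\ref{LemPairwise} therefore gives
\[
\ell_p(N/M)\le\frac12\sum_\nu\ell_p(P_\nu).
\]

For $p=2$, let $N_0$ be the kernel of the action of $N$ on $R$. By Minkowski's bound \cite{Min}, the order of a finite subgroup of $\mathrm{GL}_d(\ZZ)$ has $2$-adic valuation at most $\sum_{j\ge0}\lfloor d/2^j\rfloor$. Hence $\ell_2(N/N_0)\le2d$. By transitivity, for each $i$ some $a\in R$ has $a_i\ne0$. So no element of $N_0$ sends $x_i$ to $-x_i$, and $N_0^b$ acts faithfully on $b$. Since $N_0^\circ\le M$, we get
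\[
\ell_2(N/M)\le2d+\ell_2(N_0/N_0^\circ)\le2d+\frac12\sum_\nu\ell_2(P_\nu).
\]

The non-abelian composition factors of $N/M$ correspond to the atoms $U\le N$ with $U\not\le M$. A subgroup acting non-trivially on only one $X_b$ is pairwise independent. So such a $U$ acts non-trivially on at least two of the $X_b$. Being perfect, it moves points of both blocks. It is therefore seen at two nodes lying in different elements of $\Delta$.

If $(m_r,s_r)=(6,2)$, then $m=2$ and $|\Delta|<2000$. In that case we discard the atoms seen at level $r$, which contribute $O(1)$ to $\log|N/M|$. Suppose that a remaining atom is seen at a level $i$ with $P_i$ a giant. Then either $s_i\ge m_i$, or the nodes of level $i$ which see it lie in a single element of $\Delta$. In the second case it is also seen at another level. By Lemma~\ref{LemSeen}, it is seen at $m_i$ nodes or more in both cases.

Share $\log|U/U^*|$ equally among the nodes which see $U$. In addition, give each node $\nu$ the amount $\frac12\sum_p\ell_p(P_\nu)$. Let $\nu$ have level $i$. If $P_i$ is not a giant, then $\nu$ receives at most $\frac12\log|P_i|\le c(m_i-1)$, by \eqref{EqMaroti}. If $P_i$ is a giant, then $m_i\ge5$ and $\nu$ receives at most
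\[
\frac12+\frac{\log(m_i!)}{m_i}\le\frac12+\log m_i\le c(m_i-1).
\]
The sum of $m_i-1$ over all these nodes is less than $g$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{PropSmall}}
If $d\ge g/15$, let $\cS$ be the system attached to $\cI$ in \S\ref{SubsecSplitting}(b). It has at most $|\cI||\Omega|$ members. By \eqref{EqI} and Lemma~\ref{LemHalasz}, the set $\cF(\cS,X)$ has size at most $2^{0.907g+o(g)}$, as required.

Assume from now on that $d<g/15$. Lemma~\ref{LemIndex} gives $|G/M|\le2^{0.898g}$. Pairwise independence has the following consequence.

\begin{enumerate}
\item[$(*)$] Suppose that, for each $b\in\Delta$, the value $f_b(\omega)$ depends only on $\omega M$ and on the $x_i(\omega)$ with $i\in b$. If $\sum_bf_b=0$, then every $f_b$ is fixed by $M$.
\end{enumerate}

Indeed, fix $\omega$ and let $\tau$ be uniform in $M$. Then $f_b(\omega\tau)$ depends only on the image of $\tau$ in $M^b$. These random variables are pairwise independent and have sum zero. So their variances add up to zero.

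Let $\cS_b$ be the system for $\cP_b$ given by all subsets of $b$. It has at most $3^k$ members. Suppose that no $\Lambda(\cP_b)$ contains a non-zero function fixed by $M$. Then their sum is direct by $(*)$, and $\bigcup_b\cF(\cS_b,X_b)$ has the required properties.

Otherwise some $\cP_b$ has a part $W$ such that $\rho W$ is not an $M$-translate of $W$. The stabilizer $H$ of $W$ in $N$ has index at most $2^k$ in $N$, and $\rho\notin MH$. Let $Y_0$ be the $G$-orbit of a sign function fixed by $MH$. Its members are fixed by $M$, and $|Y_0|\le2^{k+o(g)}$.

We next define a $G$-stable splitting system $\cS_0$ for $G/M$. Start with a $G$-stable system for $G/N$ given by \S\ref{SubsecSplitting}(a). Whenever $I$ and $I\cup\{i\}$ belong to $\cI$, add all non-empty unions of cosets of $MN_{(I\cup\{i\})}$ which lie inside one coset of $MN_{(I)}$. This is a splitting system for $G/M$, because $N_{(\emptyset)}=N$ and $N_{([g])}=1$. The index of $MN_{(I\cup\{i\})}$ in $MN_{(I)}$ is at most $2k$. Hence
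\[
|\cS_0|\le2|G/N|^2+g\,|\cI|\,4^k\,|G/M|\le8^k\,|G/M|\,2^{o(g)}.
\]

Put $\cF_b=\cF(\cS_0\wedge\cS_b,\,Y_0\cup X_b)$ and $\cF=\bigcup_b\cF_b$. This set is $G$-stable and contains $X$. Every $\cF_b$ contains $\cF(\cS_0,Y_0)$, so the sections $\iota_b$ agree on $\Lambda(G/M)$. Any element of $Q(\cF)$ has the form $\sum_b\iota_b(f_b)$. If $\sum_bf_b=0$, then all the $f_b$ lie in $\Lambda(G/M)$ by $(*)$, and the element is zero. Thus $\cF$ is quadratic. Since $k\le g/1000$,
\[
|\cF|\le(4\cdot8\cdot3)^k\,|G/M|\,2^{o(g)}\le2^{0.905g+o(g)}.
\]
This proves the proposition.\qed

\subsection{Proof of Theorem~\ref{ThmMain}}
We have $\frac13\log\frac{27}4=0.918\ldots>0.91$. So, for large $g$, Propositions~\ref{PropGiant} and~\ref{PropSmall} give in both cases of \S\ref{SubsecCases} a $G$-stable quadratic set $\cF\supseteq X$ of size $O\big(g\binom g{\lfloor g/3\rfloor}\big)$. Let $B$ be given by $X(B)=\cF\setminus X$. It is split over $K=E^c$, and $A\times B$ is quadratic of dimension $|\cF|/2$. The finitely many remaining values of $g$ are covered by Corollary~\ref{CorExplicit}, after enlarging $C$.\qed

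\section{The lower bound for abelian varieties of Weil type}\label{SecWeil}

We prove Theorem~\ref{ThmLower}, keeping only the notation of \S\ref{SecGeneral}. Take for $K$ any Galois CM field over which $A$ and $B$ split, and put $\cF=X(A)\cup X(B)$.

Change the signs of the $x_i$ so that they correspond to the $g$ embeddings of $E$ which fix $\sqrt{-1}$. We have $\Gal(E^c/\QQ)=\Sym(g)\times\langle\rho\rangle$. So $(x_1,\dots,x_g)$ takes exactly those values in $\{\pm1\}^g$ whose coordinates have sum zero. The $2g$ functions $\pm x_i$ are thus distinct, so $A$ is simple, and
\begin{equation}\label{EqWeil}
x_1+\dots+x_g=0.
\end{equation}
This is the relation induced by the Weil classes of $A$.

Let $\Gamma\le G$ be the inverse image of $\Alt(g)\times\{1\}$, with its surjection $\pi\colon\Gamma\to\Alt(g)$. Put $u=\lfloor g/3\rfloor-2$, and assume that every simple factor of $B$ has dimension less than $\frac12\binom gu$. Then every $\Gamma$-orbit in $\cF$ has fewer than $\binom gu$ elements. We shall show that $\sum_i[x_i]$ has infinite order in $Q(\cF)$.

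\subsection{Supports}
We quote two results.
\begin{enumerate}
\item[(A)] \cite[Thm.~5.2A]{DM} Let $g$ be large and $u\le g/3$. A subgroup of $\Alt(g)$ of index less than $\binom gu$ stabilizes a set $I$ with $|I|<u$ and contains $\Alt([g]\setminus I)$.
\item[(B)] \cite[Lem.~8.3.1]{Bab} Let a transitive permutation group of degree $n$ map onto $\Alt(e)$, where $e>\max(8,2+\log n)$. Then its point stabilizers do not map onto $\Alt(e)$.
\end{enumerate}

For $f\in\cF$, apply (A) to the image under $\pi$ of the stabilizer of $f$ in $\Gamma$. We obtain a set $I_f$, the \emph{support} of $f$. It is unique, being the complement of the only orbit with more than $g/2$ points. Hence $I_{\gamma f}=\pi(\gamma)I_f$ for $\gamma\in\Gamma$. Also $I_{-f}=I_f$ and $I_{x_i}=\{i\}$.

\begin{lem}\label{LemLift}
Let $J\subseteq[g]$ with $|J|\ge5$. Every element of $\Alt(J)$ has a lift to $\Gamma$ which fixes all $f\in\cF$ with $I_f\cap J=\emptyset$.
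\end{lem}
\begin{proof}
Let $f\in\cF$ and $H_f=\pi^{-1}(\Alt([g]\setminus I_f))$. All members of the orbit $O=H_ff$ have support $I_f$. Therefore
\[
|O|\le|\Gamma f|\Big/\binom g{|I_f|}<2^{g-2-|I_f|}.
\]
Let $C_f\lhd H_f$ be the kernel of the action on $O$. The stabilizer of $f$ in $H_f$ maps onto $\Alt([g]\setminus I_f)$. By (B), the map $\pi$ does not factor through $H_f/C_f$. By simplicity, $C_f$ maps onto $\Alt([g]\setminus I_f)$.

For $I_f\cap J=\emptyset$, the groups $C_f\cap\pi^{-1}(\Alt(J))$ are thus normal in $\pi^{-1}(\Alt(J))$ and map onto $\Alt(J)$. The intersection of two normal subgroups contains their commutator, and $\Alt(J)$ is perfect. So the intersection of all these groups maps onto $\Alt(J)$.
\end{proof}

\subsection{Supports in a four-term relation}
The next lemma uses in an essential way that our functions take only two values.

\begin{lem}\label{LemCover}
If $f_1,\dots,f_4\in\cF$ and $f_1+f_2+f_3+f_4=0$, then their supports do not cover $[g]$.
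\end{lem}
\begin{proof}
Suppose that they do. Any three supports miss at least $g-3(u-1)\ge9$ points. So each $I_{f_j}$ has at least $9$ points lying in none of the other three. Among these points choose a set $J_j$ of four. Let $\gamma$ be a lift, given by Lemma~\ref{LemLift}, of a product of four transpositions exchanging $J_1$ and $J_2$.

Since $\gamma$ moves $I_{f_1}$, we have $\gamma f_1\ne f_1$. Both functions are skew, so there is an $\omega\in G$ with $f_1(\omega)=1$ and $(\gamma f_1)(\omega)=-1$. Write $v(f)=f(\omega)$. We repeatedly use the following observation: if $f,f'$ are sign functions and $v(f-f')=\pm2$, then $v(f)=\pm1$, with the same sign.

The element $\gamma$ fixes $f_3$ and $f_4$. Hence
\begin{equation}\label{EqFirst}
v(f_1-\gamma f_1)=2,\qquad v(f_2-\gamma f_2)=-2.
\end{equation}
So $v(f_2)=-1$. After exchanging the indices $3$ and $4$ if necessary, $v(f_3)=1$ and $v(f_4)=-1$. Choose, in the same way as $\gamma$, an element $\gamma'$ exchanging $J_2$ and $J_3$, and an element $\gamma''$ exchanging $J_1$ and $J_4$.

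Applying $\gamma'$ to the relation gives $f_1+\gamma'f_2+\gamma'f_3+f_4=0$. The supports of $\gamma'f_2$ and $f_4$ miss $J_1\cup J_2$, so $\gamma$ fixes these two functions. Applying $1-\gamma$ and using \eqref{EqFirst}, we find $v(\gamma'f_3)=-1$. Therefore $v(\gamma'f_2)=1$.

Likewise $\gamma''f_1+f_2+f_3+\gamma''f_4=0$, and $\gamma$ fixes $\gamma''f_1$ and $f_3$. This gives $v(\gamma''f_4)=1$, and therefore $v(\gamma''f_1)=-1$. We have shown
\begin{equation}\label{EqSecond}
v(f_2-\gamma'f_2)=-2,\qquad v(f_1-\gamma''f_1)=2.
\end{equation}

Finally, choose four more points which lie only in $I_{f_3}$, outside $J_3$. Let $\tau$ be a lift as above which exchanges them with $J_4$. Then
\[
f_1+f_2+\tau f_3+\tau f_4=0,
\]
and the support of $\tau f_4$ misses all the $J_j$. So $\gamma'$ fixes $f_1$ and $\tau f_4$, while $\gamma''$ fixes $f_2$ and $\tau f_4$. By \eqref{EqSecond}, applying $1-\gamma'$ gives $v(\tau f_3)=1$, and applying $1-\gamma''$ gives $v(\tau f_3)=-1$. This is a contradiction.
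\end{proof}

\subsection{Proof of Theorem~\ref{ThmLower}}
For $f\in\cF$ and $i\notin I_f$ put
\[
\lambda(f)=\frac1{|G|}\sum_{\omega\in G}f(\omega)x_i(\omega).
\]
This does not depend on $i$, because the stabilizer of $f$ in $\Gamma$ permutes the $x_i$ with $i\notin I_f$ transitively. Clearly $\lambda(-f)=-\lambda(f)$. If $f_1+\dots+f_4=0$, then by Lemma~\ref{LemCover} one index $i$ serves for all four functions, so $\sum_j\lambda(f_j)=0$. Thus $\lambda$ defines a homomorphism $Q(\cF)\to\QQ$.

Multiplying \eqref{EqWeil} by $x_i$ and averaging gives $\lambda(x_i)=-1/(g-1)$. So $\lambda\big(\sum_i[x_i]\big)\ne0$, although $\sum_ix_i=0$. Hence $\cF$ is not quadratic. More precisely, no non-zero multiple of \eqref{EqWeil} follows from the quadratic relations of $A\times B$.\qed

\end{document}
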